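# Asymptotics for variational topic models: inconsistency and bias of mean-field inference in latent Dirichlet allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latent Dirichlet allocation is commonly fitted by maximizing a mean-field lower bound on the likelihood. We ask whether this recovers the topics from $n$ documents of length $N$ when the model is correctly specified and the topics have positive entries. In general it does not, and the form of the failure changes at the Dirichlet parameter $a=1/2$. For $a\ge 1/2$, every fixed point of variational EM stays a fixed distance from the truth, however long the documents are. For $a\ne1/2$ and $N\to\infty$, we identify the limit of the estimator through an extremal problem for simplices enclosing the true one. When $a<1/2$, this gives consistency on one open set of topics and inconsistency on another. In the consistent case the error has exact order $\sqrt{\log N/N}$, however many documents are observed, and we characterize its leading term. The analysis treats each facet of the topic simplex as a change point smoothed by sampling noise. A volume correction restores consistency without knowledge of the Dirichlet parameter.

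*MSC:* Primary 62F12; secondary 62F15, 62H30.
*Keywords:* Change-point, latent Dirichlet allocation, model mis-specification, variational inference.

## 1. Introduction

Admixture models have been a basic tool for grouped categorical data since their appearance in genetics (Pritchard, Stephens and Donnelly, 2000) and text analysis (Blei, Ng and Jordan, 2003). The canonical example is latent Dirichlet allocation (LDA):
$$W\sim \mathrm{Dir}(a,\dots,a),\qquad X_1,\dots,X_N\mid W\ \overset{\text{i.i.d.}}{\sim}\ \sum_{k=1}^K W_k\theta_k .$$
The topics $\theta_1,\dots,\theta_K$ are distributions on a vocabulary of $V$ words, and $n$ independent documents are observed. Linearly independent topics can be estimated at rate $n^{-1/2}$ by the method of moments as soon as $N\ge3$ (Anandkumar et al., 2012). The exact posterior is also consistent (Nguyen, 2015; Do et al., 2025).

The estimator proposed with the model, and scaled up by Hoffman et al. (2013), is neither of these. It maximizes a mean-field lower bound on the likelihood. Is it consistent?

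Variational estimators can fail when each latent variable is poorly determined (Wang and Titterington, 2004). They are consistent in Poisson mixed models and in block models once the information on each latent variable grows (Hall, Ormerod and Wand, 2011; Bickel et al., 2013). One might therefore expect long documents to suffice for LDA. The general theories of Wang and Blei (2019) and Westling and McCormick (2019) do not decide the matter, since they require the profiled bound to identify the true parameter.

To our knowledge, the rigorous work on variational LDA has also left the question open. Pati, Bhattacharya and Yang (2018) bound the risk of the fitted word distributions, which do not determine the topics. Awasthi and Risteski (2015) recover topics by thresholded variational updates under sparsity and separation conditions. Ghorbani, Javadi and Montanari (2019) find an instability in a Gaussian version of the model with high dimension and weak signal. Zhong, Mukherjee and Sen (2025) determine when the mean-field approximation is accurate in normalized Kullback–Leibler divergence.

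Our approach comes from Song, Banerjee and Kosorok (2016), who fit a step function to smooth curves that steepen with the sample size. They follow the optimizer of this mis-specified criterion on the scale of the transition, and they bound the criterion differently inside and outside a shrinking layer around the jump. The same structure is present in LDA. The density of $\sum_kW_k\theta_k$ has a change point at each facet of the topic simplex. Sampling $N$ words smooths these edges, and the variational bound is a mis-specified criterion for locating them. For topics with positive entries, we obtain three results.

1. If $a\ge1/2$, variational EM is inconsistent for every sequence of document lengths and from every initialization (Theorem 3.1).
2. If $a\ne1/2$ and $N\to\infty$, the estimator approaches the enclosing simplices that optimize an explicit functional (Theorem 3.2). For each $a<1/2$, both consistency and inconsistency occur on open sets of topics (Proposition 4.1).
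3. If $a<1/2$, the error is never of smaller order than $\sqrt{\log N/N}$. It has exactly this order when the estimator is consistent (Theorem 3.3).

Three earlier observations point in this direction. Minka and Lafferty (2002) showed numerically that the variational bound can drive topics to extreme values. Asuncion et al. (2009) noted that the variational updates resemble posterior mode updates with counts shifted by $1/2$. Nakajima et al. (2014) expanded the variational free energy to study sparsity, and a threshold involving $1/2$ appears there as well.

Section 2 defines the estimators and finds the limit of their criterion. Section 3 contains the main results, and Section 4 relates the regimes to one another. Section 5 gives a consistent modification, and Section 6 discusses the scope of the results.

## 2. Topic Models under the Variational Criterion

### 2.1 The Model Set-up

Let $\Theta$ be the true $K\times V$ topic matrix, with rows $\theta_k$. A candidate is a stochastic matrix $\Phi$ with rows $\phi_k$. Probability vectors are rows, and $|\cdot|$ is the Euclidean norm. We write $d(\Phi,\Theta)$ for the minimum of $|\Phi-\Theta|$ over relabellings of the rows. Document $i$ has latent proportions $W_i$, word counts $N_{iv}$ and word frequencies $p_i=(N_{iv}/N)_v$. Put
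$$\beta=a-\tfrac12,\qquad h=\sqrt{\log N/N}.$$

The mean-field family makes the proportions and the topic labels of the words independent. Let $\pi_{ikv}\ge0$, with $\sum_k\pi_{ikv}=N_{iv}$, be the expected number of copies of word $v$ in document $i$ allocated to topic $k$. Set
$$x_{ik}=\sum_v\pi_{ikv},\qquad y_{kv}=\sum_i\pi_{ikv},\qquad y_{k\cdot}=\sum_vy_{kv}.$$
The optimal factor for $W_i$ is $\mathrm{Dir}(a+x_{i1},\dots,a+x_{iK})$. With this choice, the lower bound of Blei, Ng and Jordan (2003) is, up to a constant,
$$\mathcal L(\pi,\Phi)=\sum_{i,k,v}\pi_{ikv}\log\frac{N_{iv}}{\pi_{ikv}}+\sum_{i,k}\log\Gamma(a+x_{ik})+\sum_{k,v}y_{kv}\log\phi_{kv}.\tag{2.1}$$

*Variational EM* maximizes (2.1). *Variational Bayes* puts a $\mathrm{Dir}(\eta,\dots,\eta)$ prior on each topic, which replaces the last sum by
$$\sum_k\Big\{\sum_v\log\Gamma(\eta+y_{kv})-\log\Gamma(V\eta+y_{k\cdot})\Big\}.\tag{2.2}$$
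It reports the mean $\phi_{kv}=(\eta+y_{kv})/(V\eta+y_{k\cdot})$.

Let $\psi$ be the digamma function and $e(x)=\exp\psi(a+x)$. A *fixed point* of either algorithm satisfies
$$\pi_{ikv}=N_{iv}\frac{e(x_{ik})\tau_{kv}}{\sum_l e(x_{il})\tau_{lv}}.\tag{2.3}$$
For variational EM, $\tau_{kv}=\phi_{kv}$ and $y_{kv}=y_{k\cdot}\phi_{kv}$. For variational Bayes, $\tau_{kv}=\exp\{\psi(\eta+y_{kv})-\psi(V\eta+y_{k\cdot})\}$. Global maximizers are fixed points.

We call $\hat\Phi$ a *variational estimator* if, for a fixed constant $C$,
$$\max_\pi\mathcal L(\pi,\hat\Phi)\ge\max_{\pi,\Phi}\mathcal L(\pi,\Phi)-C\log(nN).\tag{2.4}$$
This covers the global solutions of both methods. Indeed, by Stirling's formula, (2.2) differs from $\sum y_{kv}\log(y_{kv}/y_{k\cdot})$ by $O(\log(nN))$, uniformly in $\pi$. Replacing $y_{kv}/y_{k\cdot}$ by the variational Bayes mean lowers (2.1) by at most $KV\eta$.

### 2.2 Assumptions

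- **A.** The numbers $K\ge2$, $V\ge K$, $a>0$ and $\eta>0$ are fixed. The matrix $\Theta$ is fixed, with positive entries and linearly independent rows.
- **B.** $N\to\infty$ and $n\ge\sqrt N$.

Topics drawn from the usual Dirichlet prior satisfy Assumption A almost surely. Assumption B puts no upper limit on $n$. Unless we say otherwise, the algorithm uses the true $K$ and $a$, so the mean-field approximation is the only source of mis-specification.

Constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, do not depend on $n$ or $N$. All lemmas are proved in the appendix.

### 2.3 Limiting behavior of the criterion

Define
$$g(w)=\log\Gamma(a+Nw)-Nw\log(Nw)+Nw-\tfrac12\log(2\pi)-\beta\log N .$$
Stirling's formula gives, uniformly on $[0,1]$,
$$g(w)=\beta\log(w+1/N)+O\{1/(1+Nw)\}.\tag{2.5}$$
Rearranging (2.1) shows that $\max_\pi\mathcal L(\pi,\Phi)$ equals $\sum_im(p_i,\Phi)$ plus a term free of $\Phi$, where
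$$m(p,\Phi)=\max_\pi\Big\{-N\sum_{k,v}\pi_{kv}\log\frac{\pi_{kv}}{\pi_{k\cdot}\phi_{kv}}+\sum_kg(\pi_{k\cdot})\Big\}.$$
Here $\pi$ ranges over nonnegative $K\times V$ matrices with column sums $p$.

**Lemma 2.1.** *With $w$ ranging over probability vectors,*
$$m(p,\Phi)\le\max_w\Big\{-N\,\mathrm{KL}(p\|w\Phi)+\sum_kg(w_k)\Big\}.\tag{2.6}$$
*For each $w$ with $w\Phi>0$, and with $\rho_k=\sum_vp_v\phi_{kv}/(w\Phi)_v$,*
$$m(p,\Phi)\ge-N\,\mathrm{KL}(p\|w\Phi)+\sum_kg(w_k\rho_k).\tag{2.7}$$

Call a document *good* if $|p_i-W_i\Theta|\le C_0h$. By Hoeffding's inequality, we can fix $C_0$ so that this fails with conditional probability at most $N^{-3}$.

For a good document, let $\hat w_i$ minimize $\mathrm{KL}(p_i\|w\Theta)$ over all $w$ with $\sum_kw_k=1$ and $w\Theta>0$. Negative coordinates are allowed here. Put $q_i=\hat w_i\Theta$ and
$$\bar m_i(\Phi)=m(p_i,\Phi)+N\,\mathrm{KL}(p_i\|q_i).$$
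For the other documents put $\bar m_i(\Phi)=m(p_i,\Phi)$. The centered criterion
$$\mathbb M_n(\Phi)=\frac1n\sum_i\bar m_i(\Phi)$$
has the same maximizers as the profiled bound.

The simplices that enclose the true one form the compact set
$$\mathcal E=\{\Phi\text{ stochastic}:\ T\Phi=\Theta\text{ for a stochastic }K\times K\text{ matrix }T\}.$$
The matrix $T=T_\Phi$ is unique and invertible, and $WT$ is the vector of proportions that represents $W\Theta$ in the topics $\Phi$. Define
$$\Lambda(T)=\mathbb E\sum_k\log(WT)_k .$$
On $\mathcal E$ the matrices $T^{-1}$ are bounded, so $(WT)_k\gtrsim\min_jW_j$. Hence $\Lambda(T_\Phi)$ is finite and continuous there.

**Lemma 2.2.** *Suppose that Assumptions A and B hold. In this lemma, $W$ may have any fixed Dirichlet law, whatever the value of $a$ in the criterion.*

*(i) For each $\Phi\in\mathcal E$, we have $\mathbb M_n(\Phi)\ge\beta\Lambda(T_\Phi)-o_P(1)$.*

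*(ii) Let $\Phi_n$ be random, with $\mathbb M_n(\Phi_n)\ge-C\log N$ with probability tending to one. Then there are $\Phi_n'\in\mathcal E$ such that $|\Phi_n-\Phi'_n|=o_P(1)$ and $\mathbb M_n(\Phi_n)\le\beta\Lambda(T_{\Phi_n'})+o_P(1)$.*

## 3. Asymptotic Results for $\hat\Phi$

We treat consistency first, then the growth of the criterion near $\Theta$, and finally the rate and bias.

### 3.1 Consistency

For $a\ge1/2$, the obstruction is present at every sample size.

**Theorem 3.1.** *Let $a\ge1/2$.*

*(i) Consider arbitrary data and any fixed point of variational EM. If topics $j$ and $k$ have the same support, then $x_{ij}=x_{ik}$ in every document. If the matrix $(N_{iv})$ has rank $V$, then either $\Phi$ has a zero entry or all its rows are equal.*

*(ii) Under Assumption A there is $\delta>0$ with the following property. For any sequence $N=N_n\ge1$, with probability tending to one as $n\to\infty$, every fixed point of variational EM has $d(\Phi,\Theta)\ge\delta$. If $a>1/2$, the same holds for variational Bayes.*

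*Proof.* For $u>1/2$,
$$\psi'(u)=\sum_{l\ge0}\frac1{(u+l)^2}<\sum_{l\ge0}\frac1{(u+l)^2-1/4}=\frac1{u-1/2}.$$
Therefore $J(x)=x/e(x)$ satisfies, for $x>0$,
$$J'(x)=\frac{1-x\psi'(a+x)}{e(x)}>\frac{\beta}{(x+\beta)e(x)}\ge0.\tag{3.1}$$
So $e$ and $J$ are both strictly increasing.

On the common support of $\tau_j$ and $\tau_k$, equation (2.3) gives
$$\pi_{ikv}\frac{e(x_{ij})}{e(x_{ik})}=\pi_{ijv}\frac{\tau_{kv}}{\tau_{jv}} .$$
Sum this over $i$ and $v$, and add the equation with $j$ and $k$ exchanged. Subtract the result from $\sum_i(x_{ij}+x_{ik})=y_{j\cdot}+y_{k\cdot}$. We obtain
$$\sum_i\{e(x_{ij})-e(x_{ik})\}\{J(x_{ij})-J(x_{ik})\}=\sum_v(\tau_{jv}-\tau_{kv})\Big(\frac{y_{jv}}{\tau_{jv}}-\frac{y_{kv}}{\tau_{kv}}\Big).\tag{3.2}$$

*Variational EM.* The right side of (3.2) is $(y_{j\cdot}-y_{k\cdot})\sum_v(\phi_{jv}-\phi_{kv})=0$. Every term on the left is nonnegative, so $x_{ij}=x_{ik}$ for all $i$.

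If $\Phi>0$, this holds for all pairs. Then (2.3) gives
$$\sum_vN_{iv}\frac{\phi_{jv}-\phi_{kv}}{\sum_l\phi_{lv}}=0\quad\text{for all }i.$$
If the count matrix has rank $V$, this forces $\phi_j=\phi_k$, which proves (i).

Let $\theta_{\min}$ be the smallest entry of $\Theta$. For any $\zeta\ne0$, we have $\sum_vN_{iv}\zeta_v\ne0$ with probability at least $\theta_{\min}$. This is clear for constant $\zeta$. Otherwise it follows by conditioning on $W_i$ and all words but the last. Each document therefore raises the rank with probability at least $\theta_{\min}$, until the rank is $V$. Part (ii) for variational EM follows, with $\delta=\min(\theta_{\min},|\theta_1-\theta_2|/2)$.

*Variational Bayes.* Let $a>1/2$, and suppose that a fixed point has $|\Phi-\Theta|<\delta\le\theta_{\min}/2$. For $u$ bounded away from zero, $\exp\psi(u)=u+O(1)$ and $\exp\psi(u)\asymp u$. Hence $\tau_{kv}\asymp1$ and $\sum_le(x_{il})\asymp N$. By (2.3), $x_{ik}\asymp e(x_{ik})\gtrsim1$, so $y_{k\cdot}\gtrsim n$. It follows that
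$$\tau_{kv}=\phi_{kv}+O(1/y_{k\cdot}),\qquad y_{kv}/\tau_{kv}=y_{k\cdot}+O(1).$$
The right side of (3.2) is thus at most $C\max_k nN/y_{k\cdot}$.

Put
$$S=\sum_i\sum_{j,k}\frac{(x_{ij}-x_{ik})^2}{x_{ij}x_{ik}} .$$
By Jensen's inequality,
$$\frac{nN}{y_{k\cdot}}\le\frac1n\sum_i\frac N{x_{ik}}=\frac1n\sum_{i,j}\frac{x_{ij}}{x_{ik}}\le2K+\frac Sn .$$
For $x\gtrsim1$ we have $e'(x)\gtrsim1$ and, by (3.1), $J'(x)\gtrsim x^{-2}$. Summing (3.2) over pairs gives $S\lesssim1+S/n$. Hence $S\lesssim1$ for large $n$.

Let $\epsilon_i=\max_k|x_{ik}/N-1/K|$. Then $\sum_i\epsilon_i^2\lesssim1$. If $\epsilon_i\le1/(2K)$, we have $e(x_{ik})=e(N/K)\{1+O(\epsilon_i)\}$, and summing (2.3) over $v$ gives
$$\sum_vp_{iv}\frac{\tau_{kv}}{\sum_l\tau_{lv}}=\frac1K+O(\epsilon_i).$$
For larger $\epsilon_i$ this bound is trivial. With $\zeta_v=(\tau_{1v}-\tau_{2v})/\sum_l\tau_{lv}$, we conclude that
$$\frac1n\sum_i(p_i\cdot\zeta)^2\lesssim\frac1n.\tag{3.3}$$

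Define $\zeta^0$ in the same way from $\Theta$, so that $|\zeta-\zeta^0|\lesssim\delta+1/n$. Since $(\theta_1-\theta_2)\cdot\zeta^0>0$,
$$\mathbb E(p_i\cdot\zeta^0)^2\ge\mathbb E(W\Theta\cdot\zeta^0)^2>0,$$
and the last quantity does not depend on $N$. For small $\delta$, Chebyshev's inequality contradicts (3.3) with probability tending to one. $\Box$

The next result identifies where the estimator goes.

**Theorem 3.2.** *Suppose that Assumptions A and B hold and $a\ne1/2$. Let $\mathcal E^*$ be the set of maximizers of $\beta\Lambda(T_\Phi)$ over $\mathcal E$. Then the distance from any variational estimator $\hat\Phi$ to $\mathcal E^*$ tends to zero in probability.*

*Proof.* By (2.4) and Lemma 2.2(i), $\mathbb M_n(\hat\Phi)\ge\max_{\mathcal E}\beta\Lambda-o_P(1)$. Lemma 2.2(ii) gives $\Phi_n'\in\mathcal E$, at distance $o_P(1)$ from $\hat\Phi$, whose value is within $o_P(1)$ of the maximum. Continuity and compactness finish the proof. $\Box$

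**Remark:** The estimator is therefore consistent if $\mathcal E^*$ consists of the relabellings of $\Theta$, and inconsistent if $\Theta\notin\mathcal E^*$. Only an exact tie between $\Theta$ and another simplex is left undecided.

### 3.2 Growth of the criterion

For the rest of Section 3, let $a<1/2$ and $b=1/2-a$.

Any $\Phi$ can be written uniquely as $M\Theta+F_0$, where $M$ has unit row sums and the rows of $F_0$ are orthogonal to all the differences $\theta_j-\theta_k$. Near $\mathcal E$, the matrix $T=M^{-1}$ exists and is bounded, and
$$T\Phi=\Theta+F,\qquad F=TF_0.\tag{3.4}$$
The matrix $F$ moves the simplex out of its affine hull. The off-diagonal entries in column $k$ of $T$ move the facet $\{w_k=0\}$.

**Lemma 3.1.** *Under Assumptions A and B there is $\delta_0>0$ such that, with probability tending to one, all $\Phi$ with $|\Phi-\Theta|\le\delta_0$ satisfy*
$$\mathbb M_n(\Phi)+b\Lambda(I)\le Ch^a\log N-c|T-I|^a-cN|F|^2 .$$

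This bound plays the part of the dichotomous growth condition in Song, Banerjee and Kosorok (2016). The first term comes from documents within distance of order $h$ of a facet. The second is the loss from moving a facet beyond that layer. The lemma confines the maximizer to a shrinking neighborhood, where the documents in the layer decide its position.

### 3.3 Rate of convergence and asymptotic bias

For a probability vector $u$ with $u_k=0$, define
$$Q_u(\nu)=\sum_v\frac{(\nu\Theta)_v^2}{(u\Theta)_v},\qquad \sigma_k(u)^{-2}=\min\Big\{Q_u(\nu):\ \sum_j\nu_j=0,\ \nu_k=1\Big\}.\tag{3.5}$$
The functions $\sigma_k$ are bounded away from zero and infinity.

Consider a document whose $k$th proportion is $rh\sigma_k$. To first order, setting this proportion to zero gains $\frac b2\log N$ by (2.5) and costs $\frac{r^2}2\log N$ in fit. This motivates the function
$$G(r)=\tfrac12(b-r^2)\,1\{r\le\sqrt b\}.$$
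Let $U$ have the $\mathrm{Dir}(a,\dots,a)$ law on the facet $\{u_k=0\}$. For $t=(t_j)_{j\ne k}$, put
$$\Psi_k(t)=\mathbb E\int_0^\infty G\Big(\frac{s-U\cdot t}{\sigma_k(U)}\Big)s^{a-1}\,ds=\mathbb E\Big[\sigma_k(U)^aH\Big(\frac{U\cdot t}{\sigma_k(U)}\Big)\Big],$$
where $H(\lambda)=\int_0^\infty G(s-\lambda)s^{a-1}ds$. Differentiation gives
$$H'(\lambda)=\frac{(\lambda+\sqrt b)_+^a\,(a\sqrt b-\lambda)}{a(a+1)}.\tag{3.6}$$
In particular, $\Psi_k(0)>0$ and $\nabla\Psi_k(0)\ne0$.

Let $\Psi_k^+$ be defined with the positive part of $G$ in place of $G$. Its inner integral is bounded, and it tends to zero as $|U\cdot t|\to\infty$ because $a<1$. So there is $B$ such that $\Psi_k^+(t)\le\Psi_k(0)/2$ for all $k$ whenever $|t|_\infty>B$. Hence the set $\mathcal S_k$ of maximizers of $\Psi_k$ is nonempty and compact, lies in $\{|t|_\infty\le B\}$, and does not contain $0$.

For $R\ge\max(B,\sqrt b\max_{k,u}\sigma_k(u))$, let $\Psi_k^R$ be $\Psi_k$ with the integral restricted to $|s-U\cdot t|\le R$. Then
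$$\Psi_k^R(t)=\Psi_k(t)\ \text{ if }|t|_\infty\le B,\qquad \Psi_k^R(t)\le\Psi_k(0)/2\ \text{ otherwise.}\tag{3.7}$$

**Lemma 3.2.** *Suppose that Assumptions A and B hold, and fix $R$ sufficiently large. Write $t_{jk}=-T_{jk}/h$ for $j\ne k$, $t_k=(t_{jk})_{j\ne k}$, and $c_a=\Gamma(Ka)/\{\Gamma(a)\Gamma((K-1)a)\}$. For any $\epsilon_N\to0$, uniformly over $|T-I|+\sqrt N|F|\le\epsilon_N$,*
$$\frac{\mathbb M_n(\Phi)+b\Lambda(I)}{h^a\log N}\le c_a\sum_k\Psi_k^R(t_k)+o_P(1).$$
*The reverse inequality holds when $F=0$ and the $t_k$ are fixed with $|t_k|_\infty\le B$.*

**Theorem 3.3.** *Suppose that Assumptions A and B hold and $a<1/2$. Let $\hat\Phi$ be a variational estimator.*

*(i) There is $c>0$ such that $\mathbb P\{d(\hat\Phi,\Theta)\ge c\sqrt{\log N/N}\}\to1$.*

*(ii) On the event $\{d(\hat\Phi,\Theta)\le\delta_0\}$, after relabelling, there are random $t_k^*\in\mathcal S_k$ such that*
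$$\sqrt{\frac N{\log N}}\,(\hat\phi_j-\theta_j)=\sum_{k\ne j}t^*_{jk}(\theta_k-\theta_j)+o_P(1),\qquad j=1,\dots,K.$$
*The same expansion holds for a maximizer of the bound over $\{|\Phi-\Theta|\le\delta_0\}$.*

*(iii) If $K=2$ and $\hat\Phi$ is consistent, each estimated topic is displaced toward the other, and*
$$\frac N{\log N}\sum_v\frac{(\hat\phi_{jv}-\theta_{jv})^2}{\theta_{jv}}\ \to_P\ a^2\Big(\frac12-a\Big),\qquad j=1,2.$$

*Proof.* Work on the event in (ii). Under Assumption B, the tolerance $\log(nN)/n$ is $o(h^a)$. Compare $\hat\Phi$ with a matrix that has $F=0$ and $t_k\in\mathcal S_k$. The reverse inequality in Lemma 3.2 gives
$$\frac{\mathbb M_n(\hat\Phi)+b\Lambda(I)}{h^a\log N}\ge c_a\sum_k\max\Psi_k-o_P(1).\tag{3.8}$$
Lemma 3.1 then shows that, with probability tending to one,
$$|\hat T-I|^a+N|\hat F|^2\lesssim h^a\log N\to0 .$$
So the upper bound in Lemma 3.2 applies to $\hat\Phi$. Together with (3.8), it yields
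$$\sum_k\Psi_k^R(\hat t_k)\ge\sum_k\max\Psi_k-o_P(1).$$
By (3.7) and continuity, each $\hat t_k$ is within $o_P(1)$ of $\mathcal S_k$. Expanding $\hat\Phi=\hat T^{-1}(\Theta+\hat F)$ proves (ii). The argument also applies to the restricted maximizer, since the comparison matrix lies in the ball.

The sets $\mathcal S_k$ are bounded away from zero and the topics are linearly independent, so (ii) implies (i) on this event. Off the event, (i) is trivial.

If $K=2$, the facet $\{u_k=0\}$ is the single vertex $j\ne k$. Then $\sigma_k^{-2}=\sum_v(\theta_{kv}-\theta_{jv})^2/\theta_{jv}$, and (3.6) gives $\mathcal S_k=\{a\sqrt b\,\sigma_k\}$. This proves (iii). $\Box$

**Remark:** Part (i) holds along every sequence allowed by Assumption B, and hence uniformly in $n\ge\sqrt N$. For each sufficiently large fixed $N$, the estimator is therefore inconsistent as $n\to\infty$. Moment estimators converge at rate $n^{-1/2}$ on the same data.

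## 4. Connections among the different regimes

Suppose that $W\Theta$ were observed without noise. By a change of variables, the expected log likelihood of $\Phi\in\mathcal E$ would be, up to a constant,
$$(a-1)\Lambda(T)+\log|\det T| .$$
The variational limit is $(a-\frac12)\Lambda(T)$. The shift by $1/2$ is the one noted by Asuncion et al. (2009). In addition, the determinant has disappeared, so the criterion no longer charges for the volume of the simplex. For $a>1/2$ it rewards simplices in which the documents look evenly mixed. For $a<1/2$ it rewards simplices in which some proportions are small.

**Proposition 4.1.** *Suppose that Assumption A holds.*

*(a) If $a>1/2$, every matrix in $\mathcal E^*$ has a zero entry.*

*(b) If $a<1/2$ and, for some $j\ne k$,*
$$\min_v\frac{\theta_{kv}}{\theta_{jv}}>1-\exp\{\psi(a)-\psi(2a)\},$$
*then $\Theta\notin\mathcal E^*$.*

*(c) Let $a<1/2$, and let $\Theta^0$ be a stochastic matrix in which each topic has an anchor word, meaning a word to which only that topic gives positive probability. If $\Theta$ is close enough to $\Theta^0$, then $\mathcal E^*$ consists of the relabellings of $\Theta$.*

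*Proof.* (a) Suppose that $\Phi\in\mathcal E$ is positive, and let $P=(1-s)I+s\mathbf 1\mathbf 1^\top/K$. For small $s>0$, the matrix $P^{-1}\Phi$ is stochastic and belongs to $\mathcal E$, with $T$ replaced by $TP$. By concavity, $\sum_k\log(wP)_k>\sum_k\log w_k$ unless $w$ is uniform. Hence $\Lambda(TP)>\Lambda(T)$.

(b) Write the minimum as $1-\lambda$, where $0<\lambda<1$. Replace $\theta_k$ by the probability vector $\{\theta_k-(1-\lambda)\theta_j\}/\lambda$. The resulting matrix belongs to $\mathcal E$. It has $(WT)_k=\lambda W_k$ and $(WT)_j\le W_j+W_k$, and the other proportions are unchanged. Therefore
$$\Lambda(T)-\Lambda(I)\le\log\lambda+\psi(2a)-\psi(a)<0 .$$

(c) If $T\Phi=\Theta^0$ with $T$ and $\Phi$ stochastic, the anchor columns show that $T^{-1}\ge0$. So $T$ is a permutation matrix. By compactness, if $\Theta$ is close to $\Theta^0$, every $T_\Phi$ with $\Phi\in\mathcal E$ is close to a permutation matrix. Inequality (A.7) in the appendix shows that permutation matrices are strict local minimizers of $\Lambda$ among stochastic matrices. Since $\Lambda$ does not depend on $\Theta$, the claim follows. $\Box$

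Thus, for $a<1/2$, a single pair of sufficiently similar topics destroys consistency. Nearly anchored topics are recovered, at the rate in Theorem 3.3.

## 5. An adaptive correction

Section 4 suggests removing $\Lambda$ by working with $a=1/2$ and putting the determinant back. Volume minimization is an established principle for identifying topics; see Chen et al. (2021) and the references there. Lemma 2.2 shows that it also repairs the variational bound.

**Theorem 5.1.** *Suppose that Assumptions A and B hold, and let $W$ have any fixed, unknown Dirichlet law. Compute (2.1) with $a=1/2$, and let $\check\Phi$ maximize*
$$\max_\pi\mathcal L(\pi,\Phi)-\frac n2\log\det\big(\Phi\Phi^\top+I/N\big).$$
*Then $d(\check\Phi,\Theta)\to_P0$.*

*Proof.* The added term, divided by $n$, lies between $-C$ and $C\log N$. Lemma 2.2(i) with $\beta=0$ gives $\mathbb M_n(\Theta)\ge-o_P(1)$. Hence $\mathbb M_n(\check\Phi)\ge-C\log N$ with probability tending to one.

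By Lemma 2.2(ii), $\check\Phi$ is within $o_P(1)$ of some $\Phi_n'\in\mathcal E$, and $\mathbb M_n(\check\Phi)\le o_P(1)$. On $\mathcal E$ we have $\det(\Phi\Phi^\top)=\det(\Theta\Theta^\top)/(\det T_\Phi)^2$. Comparison with $\Theta$ now gives
$$\log|\det T_{\Phi_n'}|\ge-o_P(1).$$
By Hadamard's inequality, a stochastic matrix has $|\det T|\le1$, with equality only for permutation matrices. Compactness completes the proof. $\Box$

## 6. Discussion

**Comparison with other latent variable models.** In LDA, enlarging the simplex can be offset exactly by changing the proportions of the documents. The terms of order $N$ in a document's log likelihood therefore cannot distinguish the members of $\mathcal E$. The topics are identified by terms of order one, and the mean-field approximation changes those terms. This is why long documents do not suffice.

**Scope.** We have treated fixed $K$ and $V$ and a symmetric Dirichlet parameter. The size of the asymptotic error depends on $\Theta$, and it is small for nearly anchored topics because $\mathcal E$ is then small. Theorem 3.1(i) makes no assumption on the data, so it also applies when $a$ is estimated and the fitted value is at least $1/2$.

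**Remaining cases.** For $a<1/2$, our results concern maximizers of the bound, globally or near $\Theta$, and sufficiently long documents. They do not describe every fixed point. We have not treated variational Bayes at exactly $a=1/2$, and for $K\ge3$ we do not claim that $\mathcal S_k$ is a single point. Collapsed variational methods use a different bound and need a separate analysis.

## Appendix

### A.1 Proof of Lemma 2.1

The double sum in the definition of $m$ is the Kullback–Leibler divergence between $\pi$ and $(\pi_{k\cdot}\phi_{kv})$. Summing out $k$ can only decrease it, which gives (2.6).

For (2.7), take $\pi_{kv}=p_vw_k\phi_{kv}/(w\Phi)_v$. Its row sums are $w_k\rho_k$, and the double sum equals
$$\mathrm{KL}(p\|w\Phi)-\mathrm{KL}\big((w_k\rho_k)_k\,\|\,w\big)\le\mathrm{KL}(p\|w\Phi).\qquad\Box$$

### A.2 Preliminaries

*Documents that are not good.* We always have $m\le C\log N$. At each matrix used below for a lower bound, some $w\Phi$ has entries bounded away from zero, so $m\ge-CN$ by (2.7). These documents therefore affect each of our bounds by $O_P(N^{-2})$. We omit them from now on.

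*Uniform averages.* Let $\varphi_1,\varphi_2$ have supremum norm plus total variation at most $M_1,M_2$. Let $\chi$ be a function of $W$, and let $\mathcal A$ be an event for one document. All of these may depend on $N$. Then
$$\sup_{t\in\mathbb R^K}\Big|(\mathbb P_n-\mathbb P)\big[\varphi_1(W\cdot t)\,\varphi_2(\chi(W)\,W\cdot t)\,1_{\mathcal A}\big]\Big|=O_P(M_1M_2/\sqrt n).\tag{A.1}$$
To see this, write each $\varphi_j$ as an integral of indicators of half-lines. The resulting sets form a class of bounded VC dimension, whose expected uniform deviation is $O(n^{-1/2})$ (van der Vaart and Wellner, 1996, Sections 2.6 and 2.14). We use (A.1) with $M_1M_2\lesssim\log N$. The error is then $O_P(N^{-1/4}\log N)$, which is $o_P(h^a)$ when $a<1/2$.

*Projection on the affine hull.* We drop the index $i$. The map $p\mapsto\hat w$ is smooth for positive $p$, by strict convexity and the implicit function theorem. It sends $W\Theta$ to $W$.

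Let $z$ be the column vector with entries $p_v/q_v-1$. The first-order condition for $\hat w$ is $\Theta z=0$. Also $|z|+|\hat w-W|\lesssim|p-W\Theta|$. For a probability vector $q'$,
$$\mathrm{KL}(p\|q')-\mathrm{KL}(p\|q)=D(q')-q'z,\qquad D(q')=\sum_vp_v\Big(\frac{q_v'}{q_v}-1-\log\frac{q'_v}{q_v}\Big).\tag{A.2}$$

For $\Phi$ near $\mathcal E$, use (3.4) and put
$$\xi=WT,\qquad\hat\xi=\hat wT,\qquad\omega=wT^{-1}.$$
Then $|\hat\xi-\xi|\lesssim h$. The sum $w\Phi-q=(\omega-\hat w)\Theta+\omega F$ is orthogonal, and $F$ is bounded. Hence
$$D(w\Phi)\gtrsim|w\Phi-q|^2\gtrsim|\omega-\hat w|^2+|\hat wF|^2\gtrsim|w-\hat\xi|^2.\tag{A.3}$$
For $0<\epsilon\le1/2$, define
$$m^\epsilon(\Phi)=\max_w\Big\{-(1-\epsilon)ND(w\Phi)+\sum_kg(w_k)\Big\}.$$

**Lemma A.1.** *Uniformly over $\Phi$ in a fixed small neighborhood of $\mathcal E$,*
$$\mathbb M_n(\Phi)\le\frac1n\sum_im_i^\epsilon(\Phi)-c_\epsilon N|F|^2+O_P\Big(\frac1n+\frac1N\Big).$$

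*Proof.* We have $w\Phi z=\omega Fz$. By (A.3) and $|z|\lesssim h$, maximizing over $\omega$ gives
$$\omega Fz-\epsilon D(w\Phi)\le\hat wFz-c_\epsilon|\hat wF|^2+C_\epsilon h^2|F|^2 .$$
With probability tending to one, $n^{-1}\sum_i|\hat w_iF|^2\ge c|F|^2$ for all $F$, because $\mathbb EW^\top W$ is positive definite.

The matrix $z\hat w$ is a smooth function of $p$ that vanishes at $p=W\Theta$. The linear term in its expansion has conditional mean zero. Therefore
$$n^{-1}\sum_iz_i\hat w_i=O_P\{(nN)^{-1/2}+N^{-1}\}.$$
Insert these bounds in (2.6) and (A.2). Half of the quadratic term in $|F|$ absorbs the linear term, at the stated cost. $\Box$

We also record a lower bound. If $F=0$ and $\hat\xi\ge0$, the choice $w=\hat\xi$ in (2.7) has $w\Phi=q$ and $\rho_k=1+\phi_kz=1$. Thus
$$\bar m(\Phi)\ge\sum_kg(\hat\xi_k).\tag{A.4}$$

### A.3 Proof of Lemma 2.2

(i) If $\min_jW_j\ge\sqrt h$, then $\xi_k\gtrsim\sqrt h$. Equations (A.4) and (2.5) give $\bar m\ge\beta\sum_k\log\xi_k-o(1)$, uniformly over such documents.

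For the other documents, the choice $w=\xi$ in (2.7) gives $\bar m\ge-C\log N$. Their expected fraction is at most a constant times a negative power of $N$. The law of large numbers proves (i).

(ii) Let $\Delta_i$ be the distance from $W_i\Theta$ to the convex hull of the rows of $\Phi_n$. By (2.6) and Pinsker's inequality, $\bar m_i\le C\log N-cN\Delta_i^2$. Hence, with probability tending to one,
$$n^{-1}\sum_i\Delta_i^2\lesssim h^2.\tag{A.5}$$
Every neighborhood of every vertex contains a positive limiting fraction of the $W_i$. So the distance from each $\theta_k$ to this convex hull tends to zero. By compactness, a nearest point $\Phi_n'\in\mathcal E$ satisfies $|\Phi_n-\Phi_n'|=o_P(1)$, and Lemma A.1 applies.

By (A.3),
$$m^{1/2}\le\sum_k\max_{0\le w\le1}\{g(w)-cN(w-\hat\xi_k)^2\}.$$
Each summand is at most $C\log N$. If $\xi_k\ge\sqrt h$, its maximizer is within $O(h)$ of $\xi_k$, so it is at most $\beta\log\xi_k+o(1)$.

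We next bound the fraction of documents with $\xi_k<\sqrt h$. The orthogonal decomposition used in (A.3) gives $\max(-\xi_{ik},0)\lesssim\Delta_i$. By (A.5), the fraction with $\xi_k<-\sqrt h$ is $O(h)$.

The columns of $T$ are bounded away from zero, so the slab $\{w:|(wT)_k|\le r\}$ has volume $O(r)$ in the simplex. A Dirichlet density belongs to $L^s$ for some $s>1$. Hölder's inequality gives
$$\mathbb P(|\xi_k|\le r)\lesssim r^\gamma$$
for some $\gamma>0$, uniformly in $T$. With (A.1), the total fraction with $\xi_k<\sqrt h$ is $o_P(1/\log N)$.

A further use of (A.1) yields
$$\mathbb M_n(\Phi_n)\le\beta\sum_k\mathbb E[\log\xi_k;\ \xi_k\ge\sqrt h]+o_P(1),$$
where the expectation holds $T$ fixed. The slab bound makes $\log|\xi_k|$ uniformly integrable. The sum therefore differs from $\Lambda(T_{\Phi'_n})$ by $o_P(1)$. $\Box$

### A.4 Proof of Lemma 3.1

Fix $k$ and write $s=W_k$ and $U_j=W_j/(1-s)$ for $j\ne k$. The variables $s$ and $U$ are independent, and $s$ has density $c_as^{a-1}(1-s)^{(K-1)a-1}$. We have
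$$\xi_k=\kappa s+\ell,\qquad\ell=\sum_{j\ne k}U_jT_{jk},\qquad\kappa=T_{kk}-\ell=1+O(|T-I|).$$
Since $a<1$, it follows that, uniformly for $T$ near $I$,
$$\mathbb P(|\xi_k|\le r\mid U)\lesssim r^a,\qquad\mathbb E\frac h{|\xi_k|+h}\lesssim h^a.\tag{A.6}$$

*Step 1: growth outside the layer.* For constants $L$ and $R$, put
$$f(x)=b\log(x\vee h)+L\log N\cdot1\{x<-Rh\}.$$
Condition on $U$. If $\ell\ge0$, then
$$\mathbb E\log\frac{\xi_k}{\kappa s}\ge\log2\cdot\mathbb P(\kappa s\le\ell)\ge c\ell^a .$$

Write $\ell_k$ for the value of $\ell$ at facet $k$. By homogeneity and compactness, $\sum_k\mathbb E|\ell_k|^a\gtrsim|T-I|^a$. This dominates $|\log\kappa|\lesssim|T-I|$. In particular,
$$\Lambda(T)-\Lambda(I)\ge c|T-I|^a\quad\text{for stochastic $T$ near $I$.}\tag{A.7}$$

Now suppose that $\ell<0$. On $\{\kappa s\ge2|\ell|\}$, use $\log(\xi_k/(\kappa s))\ge-2|\ell|/(\kappa s)$. On the complement, use $\xi_k\vee h\ge h$. This gives
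$$\mathbb E\log\frac{\xi_k\vee h}{\kappa s}\ge-C|\ell|^a\{1+\log^+(2|\ell|/h)\}.$$

- If $|\ell|\le2Rh$, the right side is at least $|\ell|^a-C_Rh^a$.
- If $|\ell|>2Rh$, then $\xi_k<-Rh$ on $\{\kappa s<|\ell|/2\}$. The second term of $f$ contributes at least $cL|\ell|^a\log N$, while the first loses at most $C|\ell|^a\log N$.

We can therefore fix $L$, independently of $R$, so that for all $T$ near $I$,
$$\sum_k\mathbb Ef(\xi_k)\ge b\Lambda(I)+c|T-I|^a-C_Rh^a.\tag{A.8}$$

*Step 2: one document.* Put $r_k(w)=g(w)+b\log(\xi_k\vee h)$. By (2.5), $r_k\le\log N$ for large $N$. Given $c>0$, for every sufficiently large fixed $R$,
$$\max_{0\le w\le1}\{r_k(w)-cN(w-\hat\xi_k)^2\}\le\begin{cases}Ch/\xi_k,&\xi_k>Rh,\\ \log N,&|\xi_k|\le Rh,\\-L\log N,&\xi_k<-Rh.\end{cases}$$

The middle case is immediate. In the last case, $|w-\hat\xi_k|\ge(R-C)h$ and $Nh^2=\log N$.

In the first case, the same reasoning makes the expression negative for $w<\xi_k/2$. For $w\ge\xi_k/2$, equation (2.5) gives $r_k(w)\le C(|w-\hat\xi_k|+h)/\xi_k$. The maximum is then at most $Ch/\xi_k+C/(N\xi_k^2)\lesssim h/\xi_k$.

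By (A.3), we conclude that for all $\epsilon\le1/2$,
$$m^\epsilon\le\sum_k\Big[-f(\xi_k)+\frac{Ch}{|\xi_k|+h}+\log N\cdot1\{|\xi_k|\le Rh\}\Big].\tag{A.9}$$

*Step 3: averaging.* Average (A.9) using (A.1), and bound the expectations by (A.6) and (A.8). Lemma A.1 with $\epsilon=1/2$ completes the proof. $\Box$

### A.5 Proof of Lemma 3.2

Fix $R$ large enough for (3.7) and (A.9), and so that $|\hat\xi-\xi|\le Rh/2$. Fix a small $\epsilon>0$. The constants below do not depend on $\epsilon$, although the $o(1)$ terms may.

Say that a document is *in layer $k$* if $|\xi_k|\le Rh$. Let $\mathcal A_k$ be the event
$$\min_{j\ne k}U_j\ge\epsilon\quad\text{and}\quad|p-W\Theta|\le\epsilon h,$$
where $U$ is defined for facet $k$ as in A.4. This event does not depend on $\Phi$. By (A.6), and Chebyshev's inequality given $W$,
$$\mathbb P(|\xi_k|\le Rh,\ \mathcal A_k^c)\lesssim h^a\{\epsilon^a+o(1)\}.\tag{A.10}$$

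Put $\lambda_k=\xi_k/(h\sigma_k(U))$, and define
$$Y=\sum_k\big[-f(\xi_k)+\log N\cdot G(\lambda_k)1\{|\xi_k|\le Rh\}\big],$$
$$Z=\sum_k\Big[\frac h{|\xi_k|+h}+\log N\cdot(\epsilon+1_{\mathcal A_k^c})1\{|\xi_k|\le Rh\}\Big].$$

*Step 1: $m^\epsilon\le Y+CZ$ for large $N$.* This follows from (A.9) unless the document lies in some layer $k$ for which $\mathcal A_k$ holds. Consider such a document. Then $W_k=o(1)$, and $\xi_j\ge\epsilon/2$ for $j\ne k$.

By (A.3) and $|g|\lesssim\log N$, it suffices to consider $|w-\xi|\le Ch$. In this range, $r_j(w_j)=o(1)$ for $j\ne k$, and (2.5) gives
$$r_k(w_k)\le\tfrac b2\log N\cdot1\{w_k\le\epsilon h\}+o(\log N).$$
We also have $T\to I$, $F=o(h)$, $|\hat\xi-\xi|\lesssim\epsilon h$ and $p,q=U\Theta+o(1)$. Taylor expansion gives
$$ND(w\Phi)=\tfrac N2Q_U(w-\xi)+\{O(\epsilon)+o(1)\}\log N.\tag{A.11}$$
By (3.5), $Q_U(w-\xi)\ge(w_k-\xi_k)^2/\sigma_k(U)^2$.

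Now consider the quantity
$$\frac{-(1-\epsilon)ND(w\Phi)+\sum_jr_j(w_j)}{\log N}.$$
Up to an error $O(\epsilon)+o(1)$, it is at most $(b-\lambda_k^2)/2$ if $w_k\le\epsilon h$, and at most $-\min(\lambda_k,0)^2/2$ otherwise. Both bounds are at most $G(\lambda_k)$, which proves the claim.

*Step 2: $\bar m\ge Y-CZ$ for large $N$, when $F=0$ and $|t_k|_\infty\le B$.* Here $\xi=W+O(h)$ and $\xi_k\ge-Bh\ge-Rh$. There are four cases.

- If the document lies in no layer, the claim follows from (A.4) and (2.5).
- If it lies in a layer $k$ for which $\mathcal A_k$ fails, take $w=W$ in (2.7). This gives $\bar m\ge-C\log N$, which suffices.
- If it lies in layer $k$, with $\mathcal A_k$ true and $\lambda_k>\sqrt b$, then $\hat\xi\ge0$ for small $\epsilon$. By (A.4), $\bar m\ge-\sum_jf(\xi_j)-C$, while $G(\lambda_k)=0$.
- If it lies in layer $k$, with $\mathcal A_k$ true and $\lambda_k\le\sqrt b$, take $w=\xi-\xi_k\nu$, where $\nu$ attains the minimum in (3.5).

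In the last case, $w$ is a probability vector with $w_k=0$, and $\rho_j=1+O(h)$. Moreover, $r_k(0)=\frac b2\log N+o(\log N)$. Equations (2.7), (A.2) and (A.11) give
$$\bar m\ge-\sum_jf(\xi_j)+\{G(\lambda_k)-O(\epsilon)-o(1)\}\log N,$$
as required.

*Step 3: averaging.* By (A.1), the averages of $Y$ and $Z$ differ from their expectations by $o_P(h^a)$, uniformly in $T$. By (A.6) and (A.10),
$$\mathbb EZ\lesssim\{\epsilon^a+o(1)\}h^a\log N .$$

Recall that $\xi_k=\kappa s-hU\cdot t_k$. In layer $k$, both $\kappa$ and $1-s$ tend to one uniformly. The substitution $s=hs'/\kappa$ gives
$$\mathbb E\big[G(\lambda_k)1\{|\xi_k|\le Rh\}\big]=h^a\{c_a\Psi_k^R(t_k)+o(1)\}.$$
The error is uniform because the integral of $(s')^{a-1}$ over an interval of length $2R$ is bounded.

For the upper bound, combine Step 1 with Lemma A.1 and (A.8).

For the lower bound, use Step 2. In that setting $\xi_k\vee h\le W_k+Ch$, so
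$$\sum_k\mathbb Ef(\xi_k)\le b\Lambda(I)+b\sum_k\mathbb E\log(1+Ch/W_k)\le b\Lambda(I)+Ch^a .$$

In both bounds, divide by $h^a\log N$, let $N\to\infty$, and then let $\epsilon\to0$. $\Box$

## References

Anandkumar, A., Foster, D., Hsu, D., Kakade, S. and Liu, Y.-K. (2012). A spectral algorithm for latent Dirichlet allocation. *Adv. Neural Inf. Process. Syst.* **25**.

Asuncion, A., Welling, M., Smyth, P. and Teh, Y. W. (2009). On smoothing and inference for topic models. *Proc. UAI.*

Awasthi, P. and Risteski, A. (2015). On some provably correct cases of variational inference for topic models. *Adv. Neural Inf. Process. Syst.* **28**.

Bickel, P., Choi, D., Chang, X. and Zhang, H. (2013). Asymptotic normality of maximum likelihood and its variational approximation for stochastic blockmodels. *Ann. Statist.* **41**.

Blei, D., Ng, A. and Jordan, M. (2003). Latent Dirichlet allocation. *J. Mach. Learn. Res.* **3**.

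Chen, Y., He, S., Yang, Y. and Liang, F. (2021). Learning topic models: identifiability and finite-sample analysis. arXiv:2110.04232.

Do, D., Chakraborty, S., Terhorst, J. and Nguyen, X. (2025). Dirichlet moment tensors and the correspondence between admixture and mixture of product models. arXiv:2509.25441.

Ghorbani, B., Javadi, H. and Montanari, A. (2019). An instability in variational inference for topic models. *Proc. ICML.*

Hall, P., Ormerod, J. and Wand, M. (2011). Theory of Gaussian variational approximation for a Poisson mixed model. *Statist. Sinica* **21**.

Hoffman, M., Blei, D., Wang, C. and Paisley, J. (2013). Stochastic variational inference. *J. Mach. Learn. Res.* **14**.

Minka, T. and Lafferty, J. (2002). Expectation-propagation for the generative aspect model. *Proc. UAI.*

Nakajima, S., Sato, I., Sugiyama, M., Watanabe, K. and Kobayashi, H. (2014). Analysis of variational Bayesian latent Dirichlet allocation: weaker sparsity than MAP. *Adv. Neural Inf. Process. Syst.* **27**.

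Nguyen, X. (2015). Posterior contraction of the population polytope in finite admixture models. *Bernoulli* **21**.

Pati, D., Bhattacharya, A. and Yang, Y. (2018). On statistical optimality of variational Bayes. *Proc. AISTATS.* arXiv:1712.08983.

Pritchard, J., Stephens, M. and Donnelly, P. (2000). Inference of population structure using multilocus genotype data. *Genetics* **155**.

Song, R., Banerjee, M. and Kosorok, M. R. (2016). Asymptotics for change-point models under varying degrees of mis-specification. *Ann. Statist.* **44**. arXiv:1409.0727.

van der Vaart, A. and Wellner, J. (1996). *Weak Convergence and Empirical Processes.* Springer.

Wang, B. and Titterington, D. M. (2004). Lack of consistency of mean field and variational Bayes approximations for state space models. *Neural Process. Lett.* **20**.

Wang, Y. and Blei, D. (2019). Frequentist consistency of variational Bayes. *J. Amer. Statist. Assoc.* **114**.

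Westling, T. and McCormick, T. (2019). Beyond prediction: a framework for inference with variational approximations in mixture models. *J. Comput. Graph. Statist.* **28**.

Zhong, C., Mukherjee, S. and Sen, B. (2025). Variational inference for latent variable models in high dimensions. Preprint.
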